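# The complete spectrum of a map on zero-dimensional Čech homology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *system* $(X,f)$ is a continuous self-map of a nonempty, compact, metrizable, totally disconnected space. For a field $\mathbb F$, let $C(X,\mathbb F)$ be the space of locally constant functions. Then $\check H^0(X;\mathbb F)=C(X,\mathbb F)$, the group $\check H_0(X;\mathbb F)$ is its algebraic dual, and $(f_*\mu)(\varphi)=\mu(\varphi\circ f)$. For $\mathbb F=\mathbb C$ put
$$m_f(\lambda)=\dim\ker(f_*-\lambda)\in\{0,1,2,\dots,\infty\}.$$
Call $f$ *equicontinuous* if it has dynamical $\epsilon$-partitions for all $\epsilon>0$. These are finite clopen partitions of mesh less than $\epsilon$ in which each piece is mapped into a piece.

### Previous results

Hernández-Corbato, Nieves-Rivera, Ruiz del Portal and Sánchez-Gabites [1] proved:

> A complex number with $|\lambda|\ne0,1$ is an eigenvalue of $f_*$ if and only if $f$ is not equicontinuous. In particular, all such numbers are eigenvalues when $f$ has positive entropy.

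To my knowledge this is still the best result in degree zero; the entropy bounds in their sequel [2] concern degree one. It leaves the unit circle and the multiplicities undetermined. We determine exactly what both can be.

### New results

**Theorem A.** *Let $\mathbb F$ be any field and let $\lambda\in\mathbb F^\times$ have infinite order. Then $\lambda$ is an eigenvalue of $f_*$ on $\check H_0(X;\mathbb F)$ if and only if $f$ is not equicontinuous. If $f$ has positive entropy, the eigenspace is infinite-dimensional.*

Call two complex numbers *conjugate* if they have the same minimal polynomial over $\mathbb Q$ or are both transcendental. Call a function $\mathbb C^\times\to\{0,1,\dots,\infty\}$ *basic* if it equals $\mathbf 1_G+d$, where $G$ is a group of roots of unity and either $d\equiv0$, or $d\geq0$ satisfies:

* **(B1)** $d$ takes equal values at conjugate points, and $d(\zeta\lambda)=d(\lambda)$ for $\zeta\in G$.
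* **(B2)** $d\le r$, where $r$ is the value of $d$ at transcendental points.
* **(B3)** $d(\lambda)\ge1$ for every $\lambda$ of infinite order.
* **(B4)** If $G$ is finite, then $d(1)\ge1$.

The main result is the following classification.

**Theorem B.**

1. *The functions $m_f|_{\mathbb C^\times}$ of minimal homeomorphisms are exactly the basic functions.*
2. *A function $m:\mathbb C\to\{0,1,\dots,\infty\}$ equals $m_f$ for some system if and only if $m|_{\mathbb C^\times}$ is the sum of a nonempty, finite or countable family of basic functions. The value $m(0)$ is unrestricted.*
3. *In both cases, $f$ can be chosen with positive entropy if and only if the function equals $\infty$ at every point of infinite order.*

For example, some minimal homeomorphism has $2$ as an eigenvalue of multiplicity one and every other nonzero number as an eigenvalue of infinite multiplicity.

**Corollary C.** *The sets of nonzero eigenvalues of non-equicontinuous systems are exactly the sets $\mathbb C^\times\setminus E$, where $E$ is a conjugation-invariant set of roots of unity with $1\notin E$. Each occurs for a minimal homeomorphism of positive entropy.*

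Necessity follows from Theorems A and B(2). For existence, take $G=\{1\}$, with $d=0$ on $E$ and $d=\infty$ elsewhere. In particular, the hypothesis on $\lambda$ in Theorem A is optimal over $\mathbb C$.

The method also applies to symbolic dynamics. Espinoza and Maass [5] proved that an everywhere growing $S$-adic subshift of alphabet rank $K$ has at most $122K^7$ nontrivial asymptotic classes. Theorem D in §7 lowers this to $2K-1$.

## 2. Preliminaries

Make $C(X,\mathbb F)$ an $\mathbb F[t]$-module by $t\varphi=\varphi\circ f$. The $\lambda$-eigenspace of $f_*$ is the dual of
$$C(X,\mathbb F)/(t-\lambda)C(X,\mathbb F).$$
Its dimension, as an element of $\{0,1,\dots,\infty\}$, is unchanged by extending $\mathbb F$.

**Lemma 1.** *For $\varphi\in C(X,\mathbb F)$ the following are equivalent: $\varphi$ is torsion; $\varphi$ has finitely many itineraries $(\varphi(f^nx))_{n\ge0}$; $t^k\varphi=t^{k+p}\varphi$ for some $k\ge0$, $p\ge1$.*

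*Proof.* The itineraries of a torsion element take values in a fixed finite set and satisfy a fixed linear recurrence, so there are finitely many. If there are finitely many, two powers of the shift agree on them. The last condition implies the first. ∎

Equicontinuity is equivalent to every clopen partition having finitely many itineraries [1, §2]. So $f$ is equicontinuous if and only if $C(X,\mathbb F)$ is a torsion module.

The natural extension $\hat X=\varprojlim(X,f)$ has the same entropy as $f$, and $C(\hat X,\mathbb F)=C(X,\mathbb F)[t^{-1}]$. This localization affects neither the torsion property nor the cokernel of $t-\lambda$ for $\lambda\ne0$. **In §§3–4 we may therefore assume that $f$ is a homeomorphism.**

**Lemma 2.** *If $\pi:X\to Y$ is a factor map and $\lambda$ has infinite order, then $\pi_*$ maps the $\lambda$-eigenspace of $X$ onto that of $Y$.*

*Proof.* By duality, it suffices to show that $(t-\lambda)\psi=\varphi\circ\pi$ forces $\psi$ to be constant on fibres. If $\pi x=\pi x'$, then
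$$\psi(f^nx)-\psi(f^nx')=\lambda^n(\psi(x)-\psi(x')).$$
The left side takes finitely many values, so $\psi(x)=\psi(x')$. ∎

**Lemma 3 (Kronecker).** *If $\lambda$ has infinite order, the field generated by $\lambda$ has an absolute value with $|\lambda|<1$.*

*Proof.* If $\lambda$ is transcendental over the prime field, use the $\lambda$-adic absolute value. Otherwise $\lambda$ is an algebraic number. If $\lambda^{-1}$ is not an algebraic integer, a nonarchimedean place works. If it is, Kronecker's theorem gives a conjugate of $\lambda^{-1}$ of modulus greater than $1$. ∎

## 3. Eigenvectors from asymptotic pairs

Let $Y$ be a two-sided subshift, with shift $f$. Points $x,y$ are *asymptotic* if $x_n=y_n$ for all large $n$. Two orbits are in the same *class* if they contain asymptotic points. A class is *nontrivial* if it has at least two orbits. Put
$$a(Y)=\sum_{\text{classes }\mathcal C}(\#\mathcal C-1).$$

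Asymptotic periodic points are equal. A point asymptotic to a nonzero shift of itself is asymptotic to a periodic point. Consequently, a nonperiodic point that is asymptotic to another point lies in a nontrivial class.

Suppose $\mathbb F$ is complete for an absolute value with $0<|\lambda|<1$. For asymptotic $x,y$ define
$$\mu_{x,y}(\varphi)=\sum_{n\in\mathbb Z}\lambda^{-n}\big(\varphi(f^nx)-\varphi(f^ny)\big).$$
The terms vanish for large $n$ and decay geometrically as $n\to-\infty$. Reindexing gives $f_*\mu_{x,y}=\mu_{fx,fy}=\lambda\mu_{x,y}$.

**Lemma 4.** *Let $E_{\mathcal C}$ be the span of the $\mu_{x,y}$ coming from the class $\mathcal C$. The spaces $E_{\mathcal C}$ form a direct sum, and $\dim E_{\mathcal C}=\#\mathcal C-1$. Hence $\lambda$ has multiplicity at least $a(Y)$.*

*Proof.* In each class fix a base point $y$, periodic if possible. In each other orbit of the class fix a point $x$ asymptotic to $y$. These points $x$ are not periodic.

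The resulting $\mu_{x,y}$ span $E_{\mathcal C}$. Indeed, let $w,w'$ be among the chosen points, and suppose $f^iw$ and $f^{i'}w'$ are asymptotic. Then $f^iy$ and $f^{i'}y$ are asymptotic, hence equal by the choice of $y$. Thus $\mu_{f^iw,f^{i'}w'}=\lambda^i\mu_{w,y}-\lambda^{i'}\mu_{w',y}$.

A linear relation among the chosen vectors, over all classes, reads
$$\sum_n\lambda^{-n}\sum_{w\in W}c_w\varphi(f^nw)=0\quad\text{for all }\varphi,$$
where $W$ is a finite set of chosen points, lying in distinct orbits. If $\varphi$ depends only on coordinates $\ge-j$, the inner sum vanishes for $n>n_j$, with $n_j\ge0$ independent of $\varphi$.

Fix a non-base point $x\in W$. Let $\varphi$ be the indicator of the cylinder $x_{[-j,k]}$, and let $k\to\infty$. Dominated convergence gives $\sum c_w\lambda^{-n}=0$, summed over the pairs $(w,n)$ with $n\le n_j$ for which $f^nw$ agrees with $x$ on $[-j,\infty)$.

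For large $j$ the sequence $x_{[-j,\infty)}$ is not periodic, so for each $w$ at most one $n\in\mathbb Z$ gives such agreement. Increasing $j$ further leaves only pairs with $f^nw=x$, that is, only $(x,0)$. Hence $c_x=0$. ∎

**Proof of Theorem A.** Suppose $f$ is equicontinuous and $f_*\mu=\lambda\mu$. For each $\varphi$, Lemma 1 gives $\lambda^k\mu(\varphi)=\lambda^{k+p}\mu(\varphi)$. So $\mu=0$.

Otherwise, $X$ has an infinite subshift factor $Y$. By Lemma 3 and invariance under field extension, we may assume that $\mathbb F$ is complete and $|\lambda|<1$. By Lemmas 2 and 4, the multiplicity of $\lambda$ is at least $a(Y)$. An infinite subshift has arbitrarily long words with two left extensions. By compactness it has two distinct asymptotic points, so $a(Y)\ge1$.

If $f$ has positive entropy, choose $Y$ with positive entropy. Blanchard, Host and Ruette [3] proved that, for an ergodic measure of positive entropy, almost every point is asymptotic to a different point. Such a measure exists on $Y$ and is nonatomic. So uncountably many orbits lie in nontrivial classes, and $a(Y)=\infty$. ∎

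## 4. The conditions in Theorem B are necessary

Let $M=C(X,\mathbb Q)$, a module over the principal ideal domain $\mathbb Q[t^{\pm1}]$. Let $M'=M/M_{\rm tor}$. Write $\mathbb C_\lambda$ for $\mathbb C$ with $t$ acting as $\lambda$, and put
$$\kappa_f(\lambda)=\dim\ker(f^*-\lambda),\qquad d_f(\lambda)=\dim_{\mathbb C}\big(M'\otimes_{\mathbb Q[t^{\pm1}]}\mathbb C_\lambda\big).$$
By Lemma 1, $M_{\rm tor}\otimes_{\mathbb Q}\mathbb C$ is the space of periodic functions in $C(X,\mathbb C)$. It contains all eigenfunctions of $f^*$, and $t$ is diagonalizable on it. Since $M'$ is torsion-free, it is flat, and therefore
$$m_f=\kappa_f+d_f\quad\text{on }\mathbb C^\times.$$

For transcendental $\lambda$, the value $d_f(\lambda)$ is the rank $r$ of $M'$. If $\lambda$ has minimal polynomial $F$, it is the dimension of $M'/FM'$ over $\mathbb Q[t]/(F)$. So $d_f$ is conjugation-invariant.

Elements independent modulo $F$ are independent in $M'$, because a relation can be divided by the largest power of $F$ common to its coefficients. This proves (B2). If $r=0$, then $d_f\equiv0$. If $r>0$, then Theorem A gives (B3), since $\kappa_f$ vanishes at points of infinite order.

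### Indecomposable systems

Suppose that $X$ has no invariant clopen subset other than $\emptyset$ and $X$. This includes the minimal case.

Every eigenfunction then has constant modulus, and the quotient of two with the same eigenvalue is constant. So $\kappa_f=\mathbf 1_G$ for a group $G$ of roots of unity. If $e$ is a $\zeta$-eigenfunction, then
$$(t-\zeta\lambda)(e\varphi)=\zeta e\,(t-\lambda)\varphi.$$
Thus $m_f$, and hence $d_f$, is $G$-invariant. This proves (B1).

For (B4) we use the link between rational eigenvalues and measures of clopen sets, familiar from the theory of dimension groups (see [9]). Suppose that $G$ is finite and $d_f(1)=0$. Then $m_f(1)=1$. So there is a unique invariant probability measure $\mu$, and for each clopen $U$ there is $\psi\in C(X,\mathbb R)$ with
$$\mathbf 1_U-\mu(U)=\psi\circ f-\psi.$$
The function $e^{2\pi i\psi}$ has eigenvalue $e^{-2\pi i\mu(U)}$, so $\mu(U)\in\frac1{\#G}\mathbb Z$.

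If $\mu(U)=0$, then $\psi\circ f\ge\psi$. The sets where $\psi$ is maximal and minimal are then forward and backward invariant respectively, so each carries an invariant probability measure. Uniqueness makes $\psi$ constant and $U$ empty.

Every nonempty clopen set therefore has measure at least $1/\#G$. So $X$ is finite and $d_f\equiv0$. We have shown that $m_f|_{\mathbb C^\times}$ is basic.

### General systems

If $\kappa_f(1)<\infty$, then $X$ is a finite disjoint union of indecomposable systems, and multiplicities add.

Suppose $\kappa_f(1)=\infty$. Let $X\to\Omega$ be the map to the Stone space of the algebra of invariant clopen sets. The modulus of an eigenfunction is constant on each fibre. For $\omega\in\Omega$, let $G_\omega$ be the set of eigenvalues of eigenfunctions that are nonzero over $\omega$. Taking products and complex conjugates shows that $G_\omega$ is a group.

The set $\Omega_\zeta=\{\omega:\zeta\in G_\omega\}$ is open, and $\kappa_f(\zeta)=\#\Omega_\zeta$. Indeed, $n$ points of $\Omega_\zeta$ give $n$ eigenfunctions with disjoint supports. Conversely, if $\Omega_\zeta$ is finite, its points are isolated. Their fibres are then indecomposable and together support every $\zeta$-eigenfunction.

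Choose a countable $I\subset\Omega$ that contains every finite $\Omega_\zeta$ and infinitely many points of every infinite one. Then
$$m_f=\sum_{\omega\in I}\mathbf 1_{G_\omega}+d_f.$$
If $d_f\not\equiv0$, change its value at $1$ to $r+1$. This makes it basic with trivial group, and leaves the sum unchanged because $\kappa_f(1)=\infty$.

This proves necessity in parts 1 and 2. Necessity in part 3 is contained in Theorem A.

## 5. Substitutions with prescribed ranks

Let $A$ be a finite alphabet whose letters have positive integer *heights* $\ell(a)$. Extend $\ell$ additively to words and to $\mathbb Z^A$. For a word $W=a_1\cdots a_k$, put
$$P(W)=\sum_{i=1}^k t^{\ell(a_1\cdots a_{i-1})}e_{a_i}\in\mathbb Z[t]^A.$$
Define the linear form $\partial$ by $\partial e_a=1-t^{\ell(a)}$. Then
$$P(VW)=P(V)+t^{\ell(V)}P(W),\qquad \partial P(W)=1-t^{\ell(W)}.$$

A substitution $\tau:B\to A^+$ gives $B$ the heights $\ell(\tau(b))$. Let $P_\tau$ be the matrix with columns $P(\tau(b))$. It is an abelianized Fox Jacobian, essentially the spectral cocycle of [8]. We have $P_{\sigma\tau}=P_\sigma P_\tau$ and $\partial P_\tau=\partial$.

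Call $\tau$ *positive* if every $\tau(b)$ contains every letter. Call it *proper* if all the $\tau(b)$ have the same first letter and the same last letter. Write $[n]=1+t+\dots+t^{n-1}$.

Throughout this section, fix the following data:

* An alphabet $A=\{0,\dots,s\}$, with $s\ge1$, whose heights have gcd $1$.
* A finite set $Z\subset\mathbb C^\times$ of pairwise nonconjugate points, with $1\in Z$.
* For each $z\in Z$, a linear surjection $Q_z:\mathbb C^A\to\mathbb C^{R(z)}$, with $R(z)\ge1$.

We assume that $R(z)\ge2$ if $z$ has infinite order, and $R(z)=s+1$ if $z$ is transcendental. We also assume that $\ker Q_1$ contains no nonzero nonnegative vector.

Say that $\tau$ *fits at $z$* if
$$\operatorname{rank}P_\tau(z)=\operatorname{rank}Q_zP_\tau(z)=R(z).$$

**Proposition 5.** *Let $B\supseteq A$ be finite, and let $g\ge1$ be an integer with $z^g\ne1$ for all $z\in Z\setminus\{1\}$. If $R(1)=1$, assume also that $g$ is sufficiently large in terms of the other data. Then some positive proper $\tau:B\to A^+$ has heights with gcd $g$ and fits at every $z\in Z$.*

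This follows from two lemmas.

**Lemma 6.** *There is $\sigma:A\to A^+$, with heights of gcd $1$, that fits at the points of $Z$ of infinite order and has $P_\sigma(z)$ invertible at the roots of unity in $Z$.*

**Lemma 7.** *For $B$ and $g$ as in Proposition 5, there is a positive proper $\tau:B\to A^+$, with heights of gcd $g$, that fits at the roots of unity in $Z$ and has $P_\tau(z)$ surjective at the other points of $Z$.*

To deduce the proposition, apply Lemma 7 with the heights given by $\sigma$ and the maps $Q_zP_\sigma(z)$, and take $\sigma\tau$. This composite is positive because $P_\sigma(1)$ has no zero row.

### Proof of Lemma 6

If $s=1$, take the identity. Assume $s\ge2$. Let $N$ be a common multiple of $s$ and the orders of the roots of unity in $Z$.

**Step 1: normalization.** A *move* is a substitution $i\mapsto b^ki$, with $b\ne i$ and $k\ge0$, that fixes the other letters. Its matrix is invertible at every $z\ne0$, and it preserves the gcd of the heights. We may therefore perform moves, each time replacing $Q_z$ by its product with the matrix of the move. We arrange that:

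* (i) $h:=\ell(0)$ is coprime to $N$, and $\ell(i)\equiv1\pmod h$ for $i\ge1$.
* (ii) For each $z\in Z$ of infinite order, $Q_ze_0,\dots,Q_ze_{R(z)-1}$ is a basis.

Here is the inductive step for (ii). Consider the $z$ of infinite order with $R(z)>i$, and suppose that $Q_ze_0,\dots,Q_ze_{i-1}$ are independent for each. Choose a nonzero functional $\phi_z$ that factors through $Q_z$ and kills $e_0,\dots,e_{i-1}$. The move $i\mapsto b^ki$ changes $\phi_z(e_i)$ to
$$\frac{1-w^k}{1-w}\phi_z(e_b)+w^k\phi_z(e_i),\qquad w=z^{\ell(b)}.$$
Unless $\phi_z(e_b)=\phi_z(e_i)=0$, this vanishes for at most one $k$. So performing these moves for $b=i+1,\dots,s$, with any sufficiently large exponents, makes all the $\phi_z(e_i)$ nonzero.

Now proceed in the following order.

1. Use moves on the letter $0$ and the Chinese remainder theorem to make $\ell(0)$ coprime to $N$.
2. Perform the inductive step for $i=0$, with exponents divisible by $N$. This fixes $h$.
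3. Use moves among $1,\dots,s$ to obtain (i). This is possible because $(\ell(1),\dots,\ell(s))$ is unimodular modulo $h$, and elementary matrices act transitively on such vectors when $s\ge2$.
4. Perform the inductive step for $i=1,\dots,s$, with exponents divisible by $h$.

**Step 2: words with prescribed ratios.** For $1\le i\le s$, an *$i$-word* is a word over $\{0,i\}$ of height $\equiv1\pmod h$. For an $i$-word $W$, write $\langle W\rangle$ for the $e_i$-coordinate of $P(W)$. *Padding* $W$ means appending zeros, which does not change $\langle W\rangle$. Prefixing one zero multiplies $\langle W\rangle$ by $t^h$.

Call a tuple $(D_2,\dots,D_s)$ of vectors in $\mathbb Z[t^{\pm1}]^s$ *attainable* if there are $i$-words $q_i,p_{ij}$, for $1\le i\le s$ and $2\le j\le s$, such that no $\langle q_i\rangle$ vanishes on $Z$ and
$$\gamma_j:=\left(\frac{\langle p_{ij}\rangle}{\langle q_i\rangle}\right)_{i=1}^s=t^{\theta_j}D_j+c_j\cdot(1,\dots,1)$$
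for some $\theta_j\in\mathbb Z$ and $c_j\in\mathbb Z[t^{\pm1}]$.

*Claim. Every tuple with all entries in $[h]\,\mathbb Z[t^{\pm1}]$ is attainable.*

First take $q_i=i$ and $p_{ij}=i^{1+hb_{ij}}$, with $b_{ij}\ge0$. Then
$$(\gamma_j)_i\equiv1+b_{ij}[h]\pmod{t^h-1}.$$
Multiples of $(1,\dots,1)$ can be absorbed in $c_j$, and $[h]F\equiv F(1)[h]$ for every $F$. So every target tuple is congruent modulo $t^h-1$ to an attainable one. It remains to show that we can add $\pm t^\nu(t^h-1)$, for any $\nu\in\mathbb Z$, to any single entry.

Given integers $k_{ij}\ge0$, perform the following operation. Choose large pairwise coprime integers $n_i\equiv1\pmod{hN}$, and put $n=n_1\cdots n_s$. Pad $q_i$ and $0^{k_{ij}}p_{ij}$ to words $\bar q_i$ and $\bar p_{ij}$ of height $n_i$. By the Chinese remainder theorem, choose $x_j\ge\max_i hk_{ij}$ with
$$x_j\equiv hk_{ij}\pmod{n_i}\quad\text{for all }i.$$
The residue of $x_j$ modulo $h$ can also be prescribed. Choose $L\equiv1\pmod h$ with $(L-1)n\ge\max_jx_j$.

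Set $q_i'=\bar q_i^{\,n/n_i}$. Obtain $p'_{ij}$ from $(q'_i)^L$ by replacing $n/n_i$ consecutive blocks $\bar q_i$, starting at height $x_j-hk_{ij}$, with blocks $\bar p_{ij}$. These are again $i$-words. With $\alpha_i=(1-t^n)/(1-t^{n_i})$ and $\rho=(1-t^{Ln})/(1-t^n)$, we have
$$\langle q_i'\rangle=\alpha_i\langle q_i\rangle,\qquad
\langle p'_{ij}\rangle=\alpha_i\Big(\rho\langle q_i\rangle+t^{x_j}\langle p_{ij}\rangle-t^{x_j-hk_{ij}}\langle q_i\rangle\Big).$$
The polynomial $\alpha_i$ has no zero in $Z$. Its zeros are roots of unity, $\alpha_i(1)=n/n_i$, and $\alpha_i=1$ at the other $N$-th roots of unity. Dividing gives
$$(\gamma'_j)_i=\rho+t^{x_j}\big((\gamma_j)_i-t^{-hk_{ij}}\big).\tag{1}$$

With all $k_{ij}=0$, this operation preserves the tuple and gives $\theta_j$ any desired residue modulo $h$. Prefixing a zero to every $q_i$ preserves the tuple and lowers each $\theta_j$ by $h$. So, given $i,j,\nu$, we can arrange that $\theta_j=-\nu-h(k+1)$ for some $k\ge0$.

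Now apply (1) with $k_{ij}=k+1$, with $k_{i'j}=k$ for $i'\ne i$, and with zeros in the other columns. This adds $t^\nu(t^h-1)$ to the $i$-th entry of $D_j$. Exchanging $k$ and $k+1$ in this last choice subtracts it. The claim follows.

**Step 3: the substitution.** For $2\le j\le s$, let $F_j\in\mathbb Z[t]$ be the product of the integral minimal polynomials of those $z\in Z$ of infinite order with $R(z)\le j$. These points are algebraic by assumption. Apply the claim to $D_j=[h]F_je_j$. Pad all the resulting words to a common large height $S\equiv1\pmod h$, and define
$$\sigma(0)=0,\qquad\sigma(1)=q_1\cdots q_s,\qquad\sigma(j)=p_{1j}\cdots p_{sj}\quad(j\ge2).$$
The new heights are $h$ and $sS$, which are coprime. Column $0$ of $P_\sigma$ is $e_0$. Modulo $e_0$, the other columns are
$$v=\sum_{i=1}^st^{(i-1)S}\langle q_i\rangle e_i
\qquad\text{and}\qquad
c_jv+t^{\theta_j+(j-1)S}\langle q_j\rangle[h]F_j\,e_j\quad(j\ge2).$$
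Since $\gcd(h,N)=1$, the polynomial $[h]$ has no zero in $Z$. So the image of $P_\sigma(z)$ has a basis consisting of $e_0$, $v(z)$, and the $e_j$ with $j\geq2$ and $F_j(z)\ne0$.

At a root of unity in $Z$, this image is all of $\mathbb C^A$. At a point of infinite order, the basis is $e_0,v(z),e_2,\dots,e_{R(z)-1}$. In the basis (ii), the coefficient of $Q_ze_1$ in $Q_zv(z)$ is a fixed polynomial in $z^S$ with constant term $\langle q_1\rangle(z)\ne0$. It is nonzero for all large $S$, so $\sigma$ fits at $z$. ∎

### Proof of Lemma 7

Let $N$ be a common multiple of the orders of the roots of unity in $Z$. If $R(1)\ge2$, require also $g\mid N$. Put $\Lambda=\mathbb Z[t]/(t^N-1)$.

Consider the directed graph on $\mathbb Z/N$ with an edge $t^xe_a$ from $x$ to $x+\ell(a)$, for each $x$ and $a$. It is strongly connected. Words are walks from $0$, and $P(W)\in\Lambda^A$ counts the edges used. Euler's theorem on trails gives:

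**(E)** If $v\in\Lambda^A$ satisfies $\partial v=1-t^j$ for some $j$, and all coefficients of $v-P(V)$ are positive, then $v=P(W)$ in $\Lambda^A$ for some word $W$ beginning with $V$.

In particular, for every integer vector $y$ with positive entries there is a word $U$ with $P(U)=[N]y$ in $\Lambda^A$. Call such words *null*. Fix any null word $U$, with vector $y$.

Adding $[N]x$, with $x\in\mathbb Z^A$, to a vector $v\in\Lambda^A$ adds $Nx$ to $v(1)$. It changes neither $\partial v$ nor the values of $v$ at the other $N$-th roots of unity. Appending a null word to a word has an effect of this kind.

**Points of infinite order.** We will make $\tau(b)$ begin with $V_b$, where $V_b=0\,b\,0^J$ for $b\in A$ and $V_b=0$ otherwise.

For $z\in Z$ of infinite order, use Lemma 3 to choose an absolute value with $|z|<1$. The coordinates of every $P(W)(z)$ are bounded by $1/(1-|z|)$. So for $b\in A$, uniformly in $W$,
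$$P(V_bW)(z)\longrightarrow e_0+z^{\ell(0)}e_b+\frac{z^{\ell(0)+\ell(b)}}{1-z^{\ell(0)}}e_0\qquad(J\to\infty).$$
These limits are linearly independent. Fix $J$ so large that the prefixes $V_b$ force $P_\tau(z)$ to be surjective at all these points.

**Roots of unity other than $1$.** Choose a word of height $\equiv g\pmod N$, and let $v_*\in\Lambda^A$ be its vector. Let $z\in Z\setminus\{1\}$ be a root of unity with minimal polynomial $\Phi$. Let $C_z$ be the additive group generated by the vectors
$$\frac{t^N-1}{\Phi}\Big((1-t^{\ell(a)})e_{a'}-(1-t^{\ell(a')})e_a\Big),\qquad a,a'\in A.$$
Its elements are killed by $\partial$ and vanish at the other roots of unity in $Z$. Their values at $z$ span the hyperplane $\ker\partial(z)$. Since $(\partial v_*)(z)=1-z^g\ne0$, the vectors $(v_*+c)(z)$ with $c\in C_z$ span $\mathbb C^A$.

Choose $c_{z,b}\in C_z$, for $0\le b<R(z)$, so that the vectors $Q_z(v_*+c_{z,b})(z)$ form a basis. For the other $b\in B$, put $c_{z,b}=c_{z,0}$. The columns
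$$v_b=v_*+\sum_zc_{z,b}$$
satisfy the fitting condition at all these $z$. They also satisfy $\partial v_b=1-t^g$ and $v_b(1)=v_*(1)$. From now on we alter them only by vectors $[N]x$.

**The point $1$, when $R(1)\ge2$.** The set
$$\{x\in v_*(1)+N\mathbb Z^A:\ \ell(x)=g\}$$
is nonempty, because the heights have gcd $1$. It is a translate of a full lattice in $\ker\ell$ and lies outside $\ker\ell$, so it spans $\mathbb C^A$. Since $Q_1y\ne0$, it contains an $x$ with $Q_1x,Q_1y$ independent.

Put $y_1=y$. Choose $y_2,\dots,y_{R(1)-1}\in\mathbb Z^A$ so that $Q_1$ maps $x,y_1,\dots,y_{R(1)-1}$ to a basis. Put $y_b=0$ for all other $b$, including $b=0$. Adjust the $v_b$ so that
$$v_b(1)=x+Ny_b+NTy,$$
where $T$ is a large integer. By (E), there are words $W_b$ beginning with $V_b$ such that $P(W_b)=v_b$. For any $k\ge1$, set
$$\tau(b)=W_bU^k.$$
The columns of $P_\tau(1)$ span the same space as $x,y_1,\dots,y_{R(1)-1}$, so $\tau$ fits at $1$. All the heights are divisible by $g$. The first two are $g+N(T+k)\ell(y)$ and $g+N(T+k+1)\ell(y)$, and their gcd is $g$.

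**The point $1$, when $R(1)=1$.** For a large $T$, use (E) to find words $W'_b$ beginning with $V_b$ such that $P(W'_b)=v_b+T[N]y$. They have a common height $H\equiv g\pmod N$. These choices depend on $g$ only through its residue modulo $N$, so $H$ is bounded independently of $g$.

Every large integer is the height of a positive vector. So for large $g$ we can write
$$(g-H)/N=\ell(y')+k\ell(y),$$
with $k\ge1$ and with $y'$ positive and bounded independently of $g$. Let $U'$ be a null word with vector $y'$. Put $W_b=W_b'U'$ and $\tau(b)=W_bU^k$. All the heights equal $g$. All columns of $P_\tau(1)$ equal one positive vector, so $\tau$ fits at $1$.

In both cases every $\tau(b)$ begins with $0$ and ends with $U$, which contains every letter. So $\tau$ is positive and proper. ∎

## 6. The conditions in Theorem B are sufficient

Let $\tau_n:A_{n+1}\to A_n^+$, for $n\ge0$, be positive proper substitutions with $\#A_n\ge2$. Give the letters of $A_0$ height $1$. The Bratteli–Vershik construction [4] gives a minimal homeomorphism $f$ of a Cantor set and successively finer clopen partitions
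$$\{f^kB_n(a):a\in A_n,\ 0\le k<\ell(a)\}$$
with three properties:

* The partitions generate the topology.
* The tower over $B_{n+1}(b)$ passes through the towers of level $n$ in the order $\tau_n(b)$.
* The bases $B_n=\bigcup_aB_n(a)$ decrease to a point.

Let $g_n$ be the gcd of the heights in $A_n$, and write $P_n=P_{\tau_n}$.

**Lemma 8.** *For this system, $\kappa_f=\mathbf 1_G$ with $G=\{\zeta:\zeta^{g_n}=1\text{ for some }n\}$, and*
$$d_f(1/z)+1=\dim\varprojlim\big(\mathbb C^{A_n},P_n(z)\big).$$

*Proof.* A $\zeta$-eigenfunction is a nonzero constant on $B_n$ for large $n$, which forces $\zeta^{g_n}=1$. Conversely, if $\zeta^{g_n}=1$, the function equal to $\zeta^k$ on each $f^kB_n(a)$ is an eigenfunction.

View elements of $\check H_0$ as finitely additive measures on clopen sets. The equation $f_*\mu=z^{-1}\mu$ says that $\mu(fU)=z\mu(U)$ for all $U$. A solution gives an element $u$ of the inverse limit by $u_n(a)=\mu(B_n(a))$.

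Conversely, each $u$ in the inverse limit defines a finitely additive measure by $\mu(f^kB_n(a))=z^ku_n(a)$. For large $n$, a given clopen set $U$ is a union of atoms of level $n$, and it either misses or contains $f^{-1}B_n$. Accordingly, $\mu(fU)-z\mu(U)$ equals either $0$ or
$$\partial u:=\sum_a(1-z^{\ell(a)})u_n(a),$$
which is independent of $n$. So the eigenspace is the kernel of $\partial$ on the inverse limit.

If $z\in G$, then $\partial=0$. If $z\notin G$, the sets $\{u_n:\partial u_n=1\}$ form an inverse system of nonempty finite-dimensional affine spaces. The images in such a system stabilize, so its limit is nonempty. Thus $\ker\partial$ has codimension one. The formula follows from $m_f=\mathbf 1_G+d_f$. ∎

*Example.* Take every $\tau_n$ to be $0\mapsto00011$, $1\mapsto01111$. Both columns of $P_n(-1)$ equal $e_0$, so $-1$ is not an eigenvalue of $f_*$. The matrices are invertible at transcendental points, so $f$ is not equicontinuous.

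### Part 1

Let $\mathbf 1_G+d$ be basic. If $d\equiv0$, take the periodic orbit or odometer with eigenvalue group $G$.

Otherwise put $R(z)=d(1/z)+1$. Choose representatives $z_0=1,z_1,z_2,\dots$ for the classes of $\mathbb C^\times$ under conjugation and multiplication by $G$. If $r<\infty$, use alphabets of size $r+1$. If $r=\infty$, use strictly increasing alphabets with $\#A_0\ge2$, and with $\#A_0\ge R(1)$ when $R(1)$ is finite.

Call $z_i$ *active* at stage $n$ if $i\le n$ and either $R(z_i)\le\#A_n$ or $R(z_i)=\infty$. Each $z_i$ is active from some stage on. For active $z$, define $Q_z^{(n)}$ as follows.

* If $R(z)=\infty$, it is the identity of $\mathbb C^{A_n}$.
* If $R(z)<\infty$, at the first active stage it is any surjection onto $\mathbb C^{R(z)}$. For $z=1$, take its first coordinate to be the sum of the coordinates. Afterwards, set $Q_z^{(n+1)}=Q_z^{(n)}P_n(z)$.

At stage $n$, apply Proposition 5 to the heights $\ell(a)/g_n$, the points $z^{g_n}$ for active $z$, and these maps. Take $g=g_{n+1}/g_n$, where the integers $1=g_0\mid g_1\mid\cdots$ are chosen successively so that the groups of $g_n$-th roots of unity have union $G$.

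The hypotheses of the proposition hold:

* The points $z^{g_n}$ are pairwise nonconjugate, because the $z_i$ represent distinct classes.
* For $z_i\ne1$ we have $z_i\notin G$, so $z_i^{g_{n+1}}\ne1$.
* The conditions on the ranks follow from (B2) and (B3). The maps remain surjective because the previous substitution fits.
* The condition on $\ker Q_1$ persists because $P_n(1)$ is a positive matrix.
* If $R(1)=1$, then $G$ is infinite by (B4), so $g$ can be as large as required.

Dividing the heights by $g_n$ and evaluating at $z^{g_n}$ gives exactly the matrix $P_n(z)$.

Let $z=z_i$. If $R(z)=\infty$, then $P_n(z)$ is surjective for large $n$ and $\#A_n\to\infty$, so the inverse limit is infinite-dimensional.

If $R(z)<\infty$, then for large $n$ both $P_n(z)$ and $Q_z^{(n)}P_n(z)P_{n+1}(z)$ have rank $R(z)$. So $P_n(z)$ maps $\operatorname{im}P_{n+1}(z)$ isomorphically onto $\operatorname{im}P_n(z)$. The inverse limit therefore has dimension $R(z)$.

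By Lemma 8, $\kappa_f=\mathbf 1_G$ and $d_f(1/z_i)=d(1/z_i)$ for all $i$. Both $d_f$ and $d$ satisfy (B1), so they are equal. ∎

### Part 2

Realize each summand by part 1. For a finite family, take the disjoint union. For an infinite family, take the one-point compactification of the disjoint union, with the new point fixed. In that case
$$C(X,\mathbb C)=\mathbb C\cdot1\oplus\bigoplus_iC(X_i,\mathbb C)$$
as modules. The extra summand affects only $m(1)$, which is already infinite.

So far $f$ is a homeomorphism, and $m_f(0)=0$. Add a disjoint compact totally disconnected metrizable space $D$ with $\dim C(D,\mathbb C)=m(0)$, and map it to one point of $X$. The cokernel of $f^*$ becomes isomorphic to $C(D,\mathbb C)$. The natural extension is unchanged, and hence so are the other multiplicities. ∎

### Part 3

First let $\mathbf 1_G+d$ be basic, with $d=\infty$ at all points of infinite order. In the construction of part 1, the maps $Q_z^{(n)}$ at those points are identities. So Lemma 7 alone supplies each $\tau_n$.

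The *name* of $a\in A_n$ is the word $\tau_0\cdots\tau_{n-1}(a)$. We maintain a set $C_n\subseteq A_n$ of letters with distinct names and a common height $H_n$, such that
$$\frac{\log\#C_n}{H_n}>\frac{\log2}2.\tag{2}$$
Start with $C_0=A_0$. Names are finite itineraries for the partition of level $0$, and $H_n\to\infty$. So (2) implies positive entropy.

At stage $n$, use $N$ and $\Lambda$ from Lemma 7, with the heights divided by $g_n$. Let $L$ be a large multiple of $N$. By the pigeonhole principle, there is a family $\mathcal F$ of at least
$$(\#C_n)^L/(L+1)^{N\#A_n}$$
words of $L$ letters from $C_n$, all with the same vector in $\Lambda^{A_n}$. Fix a word $V$, independent of $L$, that contains every letter and has height $\equiv1\pmod N$. Put
$$\mathcal U=\{U_1VU_2V\cdots U_NV:\ U_i\in\mathcal F\}.$$
Every word in $\mathcal U$ has vector $[N]\,P(U_1V)(1)$. So these are null words with the same vector. They have distinct names of a common length $H$, and $(\log\#\mathcal U)/H\to(\log\#C_n)/H_n$ as $L\to\infty$. Fix $L$ so that this ratio exceeds $(\log2)/2$.

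Run the proof of Lemma 7 with some $U\in\mathcal U$. It gives $\tau_n(0)=W_0U^k$, where $k$ can be arbitrarily large while $W_0$ stays bounded. When $R(1)=1$, this is achieved by taking $g$ large.

Enlarge $A_{n+1}$ by a set $C_{n+1}$ of new letters, one for each word in $W_0\,\mathcal U^k$. Their columns equal column $0$ in $\Lambda^{A_n}$, and their words have the same first and last letters as $\tau_n(0)$. So every conclusion of Lemma 7 persists. For large $k$, inequality (2) holds at stage $n+1$.

Finally, consider a sum of basic functions that is infinite at every point of infinite order. Choose a summand with $d\not\equiv0$, and raise its values at those points to $\infty$. It remains basic, and the sum is unchanged. Realize that summand with positive entropy and proceed as in part 2. This completes the proof of Theorem B. ∎

## 7. An application to asymptotic classes

**Theorem D.** *Let $Y$ be a subshift and $K\geq1$. Suppose that for every $n$ there are words $w_{n,1},\dots,w_{n,K}$, each of length at least $n$, such that every point of $Y$ is a shift of a concatenation of these words. Then $a(Y)\le K(K-1)$, and $Y$ has at most $2K-1$ nontrivial classes. The first bound is sharp.*

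The hypothesis holds for the $S$-adic subshifts in [5, Theorem 1.3]. That paper uses left asymptotic pairs, which is equivalent by reversing words. Earlier special cases are a bound of $K^2$ asymptotic orbits for primitive substitutions [6], and a bound of two classes for minimal $S$-adic subshifts on two letters [7].

*Proof.* Take $\lambda=1/2$. Regard the $\lambda$-eigenspace $E$ of $Y$ as a subspace of that of the ambient full shift. Pass to a subsequence along which $w_{n,a}.w_{n,b}$ converges to a bi-infinite sequence $x_{ab}$, for all $a,b$.

For a $K\times K$ matrix $c$ with zero row and column sums, put
$$\mu_c=\sum_{a,b}c_{ab}\,\mu_{x_{ab},x_{1b}}.$$
These vectors form a space $F$ of dimension at most $(K-1)^2$. If $\varphi$ depends only on the coordinates in $[-L,L]$, the vanishing row and column sums give
$$\mu_c(\varphi)=\sum_{-L\le k<L}2^k\sum_{a,b}c_{ab}\,\varphi(f^kx_{ab}).\tag{3}$$

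Fix $L$ and take $n$ large. The tower over the full $K$-shift with heights $\ell_a=|w_{n,a}|$ factors onto a subshift containing $Y$. By Lemma 2, we can lift $E$ linearly to eigenvectors on this tower.

For the lift of $\mu\in E$, let $u_b$ be the mass of the base of tower $b$. Let $c_{ab}$ be the mass of the part of that base preceded by $a$. Then
$$\sum_ac_{ab}=u_b,\qquad\sum_bc_{ab}=2^{\ell_a}u_a.$$
Hence $\sum_a(1-2^{\ell_a})u_a=0$. So $u=0$ on a subspace of $E$ of codimension at most $K-1$.

Let $\mu$ lie in this subspace. Then $c$ has zero row and column sums. On each tower level $k$ with $L\le k<\ell_a-L$, the function $\varphi$ is constant and the total mass is zero. The remaining levels contribute exactly (3). So $\mu$ agrees with $\mu_c$ on functions of the coordinates $[-L,L]$.

Any finite-dimensional space of functionals is separated by these functions once $L$ is large. Applying this to the span of $F$ and any $K$ elements of $E$ gives
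$$\dim(E+F)/F\le K-1.$$
By Lemma 4,
$$a(Y)\le\dim E\le(K-1)+(K-1)^2=K(K-1).$$

The space $F$ lies in the sum of the spaces $E_{\mathcal C}$ of the full shift for the classes of $x_{11},\dots,x_{1K}$. By Lemma 4, the other nontrivial classes of $Y$ supply vectors of $E$ that are independent modulo $F$. So there are at most $K-1$ of them, and at most $2K-1$ in total.

For sharpness, let $K\ge2$ and $\tau(a)=awa$, where $w$ contains every two-letter word. The subshift of $\tau$ is minimal and contains the $K^2$ fixed points $x_{ab}=\tau^\infty(a).\tau^\infty(b)$. It contains distinct asymptotic points, so it has no periodic points.

If $f^jx_{ab}=x_{a'b'}$, applying $\tau$ gives $f^{j(|w|+2)}x_{ab}=f^jx_{ab}$, so $j=0$. Thus $K^2$ distinct orbits lie in at most $K$ classes, and $a(Y)\ge K^2-K$. ∎

## References

1. L. Hernández-Corbato, D. J. Nieves-Rivera, F. R. Ruiz del Portal, J. J. Sánchez-Gabites, *Dynamics and eigenvalues in dimension zero*, Ergodic Theory Dynam. Systems 40 (2020), 2434–2452; arXiv:1807.08043.
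2. L. Hernández-Corbato, D. J. Nieves-Rivera, F. R. Ruiz del Portal, J. J. Sánchez-Gabites, *Integration in Čech theories and a bound on entropy*, arXiv:2112.14181.
3. F. Blanchard, B. Host, S. Ruette, *Asymptotic pairs in positive-entropy systems*, Ergodic Theory Dynam. Systems 22 (2002), 671–686.
4. R. Herman, I. Putnam, C. Skau, *Ordered Bratteli diagrams, dimension groups and topological dynamics*, Internat. J. Math. 3 (1992), 827–864.
5. B. Espinoza, A. Maass, *On the automorphism group of minimal S-adic subshifts of finite alphabet rank*, arXiv:2008.05996.
6. M. Barge, B. Diamond, C. Holton, *Asymptotic orbits of primitive substitutions*, Theoret. Comput. Sci. 301 (2003), 439–450.
7. S. Donoso, F. Durand, A. Maass, S. Petite, *Interplay between finite topological rank minimal Cantor systems, S-adic subshifts and their complexity*, arXiv:2003.06328.
8. A. Bufetov, B. Solomyak, *A spectral cocycle for substitution systems and translation flows*, J. Anal. Math. 141 (2020), 165–205.
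9. T. Giordano, I. Putnam, C. Skau, *Topological orbit equivalence and C\*-crossed products*, J. Reine Angew. Math. 469 (1995), 51–111.
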